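# A BERNSTEIN–VON MISES THEOREM IN THE BIVARIATE RIGHT-CENSORING MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two dependent survival times are both subject to right censoring, the Dirichlet process can have an inconsistent posterior. We show that the Bernstein–von Mises theorem nevertheless holds for Dirichlet histogram priors on a sufficiently fine grid. The convergence is in the supremum norm, and the Gaussian limit is semiparametrically efficient. No smoothness of the true density is required, and credible bands have asymptotically exact coverage uniformly over a class of bounded densities and censoring distributions. We also construct a single explicit prior, independent of the sample size, for which the theorem holds.

**1. Introduction.** The Bayesian analysis of one censored survival time is well understood. Kim and Lee (2004) proved that a large class of processes neutral to the right, including the Dirichlet process, satisfies the Bernstein–von Mises theorem. Their result was extended to proportional hazards by Kim (2006) and to double censoring by Kim (2009). Castillo and van der Pas (2021) treated nonconjugate priors on the hazard. In all these models each subject has a single survival time.

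With two survival times the picture changes. If one time is observed and the other is censored, the pair is known to lie on a half-line, and that half-line typically contains no other observation. The nonparametric maximum likelihood estimator is inconsistent for this reason. So is the Dirichlet process posterior, by an example of Pruitt that Ghosh, Hjort, Messan and Ramamoorthi (2006) simplified and extended. Those authors obtained a consistent estimator from beta processes, but their updating rule leaves out part of the likelihood. We know of no earlier prior whose posterior has been shown to converge at the rate $n^{-1/2}$ in this model.

A Bernstein–von Mises theorem is particularly useful here, because the frequentist alternatives are awkward. The estimator of Dabrowska (1988) assigns negative mass [Pruitt (1991)] and is in general inefficient [Gill, van der Laan and Wellner (1995)]. Van der Laan (1996) attained efficiency by widening the half-lines into slowly shrinking strips, provided the censoring times are observed or discrete. The efficient influence function has no closed form in general. A posterior, on the other hand, can be sampled by data augmentation.

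In this article we prove the Bernstein–von Mises theorem, with the efficient limit, for the ordinary posterior of a Dirichlet histogram prior with $k\times k$ cells, where $k$ lies between $n^{1/2}$ and $n^{2/3}$. The strips are van der Laan's idea, but here they come from the prior and the data are left intact. The true density may be nowhere continuous. We then remove the dependence on $n$: a fixed mixture prior selects a suitable grid by itself.

Without smoothness, the grid must be finer than $n^{-1/2}$. There are then more cells than observations, and the second-order terms of the likelihood expansion cannot be bounded in absolute value. The main work is to show that they cancel. Our exponential inequality uses the change of variables of Castillo and Rousseau (2015). Integration by parts along vector fields was developed for semiparametric posteriors by Rosa (2026), and we combine it with a moment argument of Chatterjee (2007). The notation $\prec$, and the strategy of first bounding and then averaging fluctuations, come from Erdős, Knowles and Yau (2013).

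Section 2 describes the model and the priors, and Section 3 states the main results. Section 4 gives the prior that does not depend on $n$. The main proof is in Section 5 and the two appendices.

**2. Bivariate survival models and Dirichlet histogram priors.** Let $X=(X_1,X_2)$ be a pair of positive survival times with distribution $F_0$. Let $C=(C_1,C_2)$ be a pair of censoring times with distribution $G$, independent of $X$. The data $D_n$ are $n$ independent copies of $O=(T_1,\delta_1,T_2,\delta_2)$, where $T_j=\min(X_j,C_j)$ and $\delta_j=1\{X_j\le C_j\}$. Follow-up ends at a fixed time, which we take to be 1, so $C\in[0,1]^2$. The parameter is
$$S_0(s)=\Pr(X_1>s_1,X_2>s_2),\qquad s\in[0,1]^2 .$$

Let $X^*$ be $X$ with every coordinate exceeding 1 replaced by $\infty$. Let $\lambda$ be Lebesgue measure on $[0,1]$ plus a unit mass at $\infty$. We write $\mathcal P_M$ for the set of pairs $(F_0,G)$ that satisfy the following conditions, which are assumed throughout.

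CONDITION C1. $G(\{(1,1)\})\ge1/M$, and on $[0,1)$ each marginal of $G$ has a density bounded by $M$.

CONDITION C2. $X^*$ has a density $f_0\le M$ with respect to $\lambda\otimes\lambda$, and $f_0\ge1/M$ at every point with an infinite coordinate.

The lower bounds say that some subjects are followed to the end of the study and that some survive it. They correspond to Condition C1 of Kim and Lee (2004). The dependence between $C_1$ and $C_2$ is arbitrary, and $C_1=C_2$ is allowed.

Let $\mathcal Ab=\mathrm E(b(X^*)\mid O)$ be the score operator. Its adjoint is $\mathcal A^*\varphi=\mathrm E(\varphi(O)\mid X^*)$, and Condition C1 gives $\mathcal A^*\mathcal A\ge1/M$. The efficient influence function for $S_0(s)$ is therefore
$$\varphi_s=\mathcal A(\mathcal A^*\mathcal A)^{-1}\big(1\{X_1>s_1,X_2>s_2\}-S_0(s)\big),\tag{1}$$
whether or not $G$ is known [van der Vaart (1998), Section 25.5].

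*The prior.* Put $J_r=((r-1)/k,r/k]$ for $r\le k$ and $J_{k+1}=(1,\infty)$. The *cell* $t=(r,r')$ is $J_r\times J_{r'}$. A *histogram* gives mass $\theta_t$ to cell $t$. Within a cell its coordinates are independent, and uniform on the bounded intervals; the law on $J_{k+1}$ plays no role. The Dirichlet histogram prior takes $\theta\sim\mathrm{Dir}(\alpha)$, where $\alpha_t=0$ means $\theta_t=0$. For a vector $\theta$ and a function $g$ on the cells, write $\theta(g)=\sum_t\theta_tg(t)$, $|\theta|=\theta(1)$ and $\|g\|=\max_t|g(t)|$.

For $c\in[0,1]$, let $\rho_c(r)$ be the fraction of $J_r$ to the right of $c$, with $\rho_c(k+1)=1$. A histogram has survival function $S(s)=\theta(u_s)$, where $u_s=\rho_{s_1}\otimes\rho_{s_2}$. The *pattern* of an observation is the function $U=v_1\otimes v_2$ on the cells, where $v_j=1_r$ if $\delta_j=1$ and $T_j\in J_r$, and $v_j=\rho_{T_j}$ if $\delta_j=0$. The likelihood of $O$ is $k^{\delta_1+\delta_2}\theta(U)$, up to a factor free of the histogram. The posterior is thus
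$$\Pi(d\theta\mid D_n)\propto\prod_{i=1}^n\theta(U_i)\,\mathrm{Dir}_\alpha(d\theta).\tag{2}$$

*Patterns.* A *line* is a row $\{r\}\times\{1,\dots,k+1\}$ with $r\le k$, or a column defined in the same way. Its last cell is its *end cell*, and its other cells are *interior*. A pattern *lies on* a line if its support does. There are three kinds of pattern:

- the *complete* patterns $1_t$;
- for each line $\ell$, the class $\mathcal U_\ell$ of incomplete patterns lying on $\ell$, which for row $r$ are $1_r\otimes\rho_c$ with $c<1$;
- the class $\mathcal U_0$ of patterns $u_c$ with $c\ne(1,1)$.

Unless stated otherwise, the index $\ell$ runs over the lines and $0$. Put $m_\ell=1/k$ for lines and $m_0=1$. Let $1_\ell$ be the indicator of the line $\ell$, with $1_\ell\equiv1$ for $\ell=0$.

Let $p$ be the vector of true cell probabilities. We write $\lesssim$ for inequality up to a constant that does not depend on $n$, $k$ or $(F_0,G)\in\mathcal P_M$. Interior cells have $p_t\lesssim k^{-2}$. A pattern in $\mathcal U_\ell$ equals 1 at the end cell of $\ell$, or at the corner $(k+1,k+1)$ if $\ell=0$. Hence $p(u)\asymp p(1_\ell)\asymp m_\ell$ for $u\in\mathcal U_\ell$.

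If $X$ has a histogram law $\theta$, then its cell $t$ and the pattern $u$ have joint law $\theta_tu(t)\gamma(du)$, where $\gamma$ depends only on $G$ and $k$. Here $\pi(t):=\gamma(\{1_t\})\ge1/M$ is the conditional probability of a complete pattern. On $\mathcal U_0$, $\gamma$ is the image of $G$. On row $r$, it gives $1_r\otimes\rho_c$ the weight $\Pr(V_r\le C_1,C_2\in dc)$, with $V_r$ uniform on $J_r$ and independent of $C$; columns are symmetric. In particular $\gamma(\mathcal U_\ell)\le1$, and
$$\pi+\sum_\ell\int_{\mathcal U_\ell}u\,\gamma(du)=1,\qquad \pi+\int_{\mathcal U_\ell}u\,\gamma(du)\ \text{ is constant on each line }\ell.\tag{3}$$
For row $r$ the constant is $\Pr(V_r\le C_1)$.

Let $P$ be the true law of $U$, and let $\bar P(du)=p(u)\gamma(du)$. Redrawing $X$ within its cell changes the pattern only if some $C_j$ falls in the interior of the bounded interval $J_r$ that contains $X_j$. Given the cell, this has probability at most $2M/k$. Hence, for $|\psi|\le1$,
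$$|(P-\bar P)\psi|\lesssim k^{-1},\qquad|(P-\bar P)(\psi1\{u\text{ lies on }\ell\})|\lesssim k^{-2},\qquad|P(\{1_t\})-\pi(t)p_t|\lesssim p_t/k.\tag{4}$$

Define $Ag(1_t)=g(t)$, and $Ag(u)=p(ug)/p(u)$ for incomplete $u$. The information operator of the histogram model is
$$Ig=\pi g+\sum_\ell K_\ell g,\qquad K_\ell g=\int_{\mathcal U_\ell}u\,Ag(u)\,\gamma(du).\tag{5}$$
Since $p(g'Ig)=\bar P(Ag\,Ag')$, it is symmetric in $L^2(p)$ with $1/M\le I\le1$. By Lemma 8 in Appendix B, its inverse is also bounded for $\|\cdot\|$. Finally, put
$$\bar u_s=u_s-p(u_s),\qquad a_s=I^{-1}\bar u_s,\qquad\varphi_{n,s}=Aa_s,\qquad\Gamma_n(s,s')=\mathrm{Cov}_P(\varphi_{n,s},\varphi_{n,s'}).$$

**3. Bernstein–von Mises theorem.** We impose two conditions on the prior.

CONDITION A1. For some fixed $\kappa>0$, $n^{1/2+\kappa}\le k\le n^{2/3-\kappa}$.

CONDITION A2. $|\alpha|\le M$, and $\alpha(U_i)>0$ for all $i$.

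The second part of Condition A2 says only that (2) is well defined. We allow $\alpha$ to be random and to depend on the data. A posterior draw then consists of drawing $\alpha$ given $D_n$, and then $\theta$ from (2). This covers hyperpriors on $\alpha$.

Let $S$ be a posterior draw of the survival function, and let $\hat S_n=\mathrm E(S\mid D_n)$. Let $P_n$ be the empirical measure and $\mathbb G_n=\sqrt n(P_n-P)$. Write $W_\Gamma$ for a centered Gaussian process with continuous paths and covariance $\Gamma$. Weak convergence is in $C([0,1]^2)$ with the supremum norm. For conditional laws, it means that the bounded Lipschitz distance tends to zero in probability.

THEOREM 1. *Assume Conditions A1 and A2, and let $(F_0,G)\in\mathcal P_M$ vary arbitrarily with $n$. Then:*

(i) $\sup_s|\sqrt n(\hat S_n(s)-S_0(s))-\mathbb G_n\varphi_{n,s}|\to0$ *in probability;*

(ii) *the $\Gamma_n$ are bounded and equicontinuous, and along any subsequence on which $\Gamma_n\to\Gamma$ we have* $\sqrt n(\hat S_n-S_0)\xrightarrow{d}W_\Gamma$;

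(iii) *along the same subsequence,* $\mathcal L(\sqrt n(S-\hat S_n)\mid D_n)\xrightarrow{d}W_\Gamma$.

Section 5 contains the proof, whose idea is as follows. An exact identity splits $S-S_0$ into a data term, a posterior term and a quadratic remainder. Each of the $2k$ lines contributes order $1/n$ to the remainder, so the obvious bound is $k/n$, which exceeds $n^{-1/2}$. The contribution of a line is built from products of two errors: one in the mass of a half-line, and one in the distribution within that half-line. Along a line the problem is a univariate censoring problem, in which these two errors are uncorrelated. This is an infinitesimal form of neutrality to the right. We show that it survives the interaction between rows and columns, so that the contributions average out.

THEOREM 2 (Bernstein–von Mises theorem). *Fix $(F_0,G)\in\mathcal P_M$, and assume Conditions A1 and A2. Let $\Gamma_0(s,s')=\mathrm E\varphi_s\varphi_{s'}$ be the efficient covariance. Then*
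$$\mathcal L\big(\sqrt n(S-\hat S_n)\mid D_n\big)\xrightarrow{d}W_{\Gamma_0}\qquad\text{and}\qquad\sqrt n(\hat S_n-S_0)\xrightarrow{d}W_{\Gamma_0}.$$
*Moreover, $\hat S_n(s)=S_0(s)+n^{-1}\sum_i\varphi_s(O_i)+o_P(n^{-1/2})$ for every $s$, so the posterior mean is efficient.*

PROOF. By Lemma 9 in Appendix B, $\varphi_{n,s}(U)\to\varphi_s(O)$ in $L^2$. Hence $\Gamma_n\to\Gamma_0$, and Theorem 1 gives all three claims. □

COROLLARY 1. *Assume Conditions A1 and A2. For $0<\beta<1$, let $q_n$ be the posterior $(1-\beta)$-quantile of $\|S-\hat S_n\|_\infty$. Then*
$$\sup_{(F_0,G)\in\mathcal P_M}\big|\Pr(\|S_0-\hat S_n\|_\infty\le q_n)-(1-\beta)\big|\to0 .$$

PROOF. Take any sequence in $\mathcal P_M$. By the Arzelà–Ascoli theorem, we may pass to a subsequence on which $\Gamma_n\to\Gamma$. Since $I\le1$, (4) gives $\Gamma_n(s,s)\ge p(\bar u_s^2)-O(1/k)$. At $s=(1,1)$ this is bounded away from zero. So $W_\Gamma\neq0$, and $\|W_\Gamma\|_\infty$ has a continuous distribution function. By Theorem 1, the posterior distribution function of $\sqrt n\|S-\hat S_n\|_\infty$ and the sampling distribution function of $\sqrt n\|\hat S_n-S_0\|_\infty$ both converge to it uniformly. The claim follows. □

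EXAMPLE 1 (Dirichlet processes). Draw a distribution from a Dirichlet process whose base measure has full support, and spread its mass uniformly over each cell. Condition A2 holds once $M$ is at least the total base mass. So smoothing over cells of side $n^{-3/5}$, say, turns an inconsistent posterior into an efficient one. The posterior can be sampled as in Doss (1994): allocate observation $i$ to cell $t$ with probability proportional to $\theta_tU_i(t)$, and then update the Dirichlet distribution. Neither $G$ nor the influence function is needed.

REMARK 1. The exponent $1/2$ in Condition A1 cannot be lowered. Let the density of $X_1$ be constant on either side of a jump at $1/3$, and let $k$ be a power of two. Every histogram has $S(\cdot,0)$ linear on the interval $J_r$ containing $1/3$, so $\|S-S_0\|_\infty\gtrsim1/k$. For $k=o(\sqrt n)$ the posterior therefore does not converge at the rate $n^{-1/2}$.

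REMARK 2. We do not know whether the exponent $2/3$ is sharp. The proof does not cover singular $F_0$, or more than two survival times.

**4. An example: a prior that does not depend on the sample size.** Define a prior $\Pi^*$ in three steps.

1. Draw $N$ with $N-1\sim\mathrm{Poisson}(1)$, and let $k=k(N)$ be the smallest power of two with $k\ge2N^{3/5}$.
2. Draw $N$ cells $t_1,\dots,t_N$ independently and uniformly from the $(k+1)^2$ cells.
3. Draw $\omega\sim\mathrm{Dir}(1/N,\dots,1/N)$, and take the histogram $\theta=\sum_j\omega_j1_{t_j}$.

The weights are those of the usual finite approximation to the Dirichlet process [Ishwaran and Zarepour (2002)]. The cells are so small that $N$ of them cannot cover the data unless $N$ is of order $n$. This forces the posterior onto a grid of the right size.

THEOREM 3. *Fix $(F_0,G)\in\mathcal P_M$, and suppose that the support of $F_0$ contains $[0,1]^2$. Then all conclusions of Theorem 2 hold for the posterior of $\Pi^*$.*

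The proof rests on the following lemma.

LEMMA 1. *There is $c>0$ such that, with probability tending to one, $\Pi^*(cn\le N\le16n\mid D_n)\ge1-2n^{-2n}$.*

PROOF. Let $m=\Pr(\delta_1=\delta_2=1)>0$. With probability tending to one, at least $mn/2$ observations are doubly uncensored. A value $N$ has posterior probability zero if these observations occupy more than $N$ cells of the grid $k(N)$.

Let $N\le mn/4$. A union of $N$ interior cells has probability at most $MN^{-1/5}$. For large $N$, it contains $mn/2$ of the survival pairs with probability at most $(2eMN^{-1/5}/m)^{mn/2}$. There are at most $(ek^2/N)^N\le(16eN^{1/5})^{mn/4}$ such unions. The product of these two bounds is at most $2^{-mn/4}$ once $N$ exceeds a constant $N_0$. For each $N\le N_0$, all $k^2>N$ interior cells are eventually occupied. This proves the lower bound with $c=m/4$.

For the upper bound, consider $N=n$ and choose for each $i$ a cell at which $U_i=1$. With prior probability $(k+1)^{-2n}$, $t_i$ is that cell for every $i$. The likelihood is then at least $\prod_i\omega_i$, whose mean is $n^{-n}/n!$. So the marginal likelihood is at least $n^{-6n}$ for large $n$. The likelihood never exceeds $k^{2n}\le(4N)^{2n}$. The values $N>16n$ therefore contribute at most $\sum_{N>16n}(4N)^{2n}/(N-1)!\le2n^{-8n}$. □

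PROOF OF THEOREM 3. By Lemma 1, we may restrict the posterior to a bounded number of nonrandom values of $k$, each of order $n^{3/5}$. This changes $\hat S_n$ by $o_P(n^{-1/2})$.

Given $N$ and $t_1,\dots,t_N$, the prior of $\theta$ is Dirichlet with $\alpha_t=\#\{j:t_j=t\}/N$. Hence the posterior given $k$ satisfies Conditions A1 and A2 with a random $\alpha$. If a value of $k$ has posterior probability zero, use the uniform $\alpha$ for it. Theorem 2 applies to each of these conditional posteriors. Their means have the same linear expansion, so they differ by $o_P(n^{-1/2})$ at each $s$. By tightness this holds uniformly in $s$. The conclusions therefore pass to the mixture. □

**5. Proof of Theorem 1.** In this section and Appendix A, probabilities refer to the joint law of the data, $\alpha$ and a posterior draw. Put $\eta=(k/n)^{1/2}$. By Condition A1,
$$k^{-1}\le n^{-1/2}\le\eta^2,\qquad\eta\le n^{-1/6},\qquad k\eta^4\le n^{-3\kappa}.\tag{6}$$

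An event holds *with high probability* if it fails with probability $O(n^{-D})$ for every $D$. We write $Y\prec Y'$, or $Y=O_\prec(Y')$, if $|Y|\le n^\varepsilon Y'$ with high probability for every $\varepsilon>0$. All bounds are uniform, so polynomially many of them hold simultaneously. An *observed* pattern is one of $U_1,\dots,U_n$. A random function on the cells is *admissible* if it is determined by the incomplete observed patterns and their indices.

It is convenient to use unnormalized weights. Given $D_n$ and $\alpha$, let $w$ have density
$$q(w)\propto e^{-n|w|}\prod_iw(U_i)\prod_tw_t^{\alpha_t}\tag{7}$$
with respect to $\prod_tdw_t/w_t$, where $w_t=0$ if $\alpha_t=0$. By homogeneity, $w/|w|$ has the law (2), and $|w|$ is $\mathrm{Gamma}(n+|\alpha|,n)$. Thus $|w|-1\prec n^{-1/2}$. If $Y\prec n^c$ and $|Y|$ is bounded by a polynomial in $n$ and $|w|$, then every $L^j$ norm of $Y$ is $O(n^{c+\varepsilon})$. We use this fact without comment.

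Let $n_t$ be the number of observed patterns equal to $1_t$. Expanding the product in (7) shows that $w$ is a mixture of vectors of independent gamma variables with rate $n$ and shapes at least $n_t$. Apply this to the end cells and the corner, where $n_t\gtrsim np_t$ with high probability. It follows that, with high probability, for all $\ell$,
$$w(u)\gtrsim m_\ell\quad(u\in\mathcal U_\ell),\qquad P_n(\mathcal U_\ell)\lesssim m_\ell.\tag{8}$$

Define the score
$$\Lambda(g)=\sum_i\frac{w(U_ig)}{w(U_i)}+\alpha(g)-nw(g).$$
For a function $y$ on the cells, possibly depending on $w$, put
$$\partial_y=\sum_ty(t)w_t\frac{\partial}{\partial w_t},\qquad\operatorname{div}y=\sum_tw_t\frac{\partial y(t)}{\partial w_t}.$$
Then $\Lambda(y)=\partial_y\log q$. For $g$ free of $w$,
$$\partial_y\Lambda(g)=\sum_i\mathrm{Cov}_i(g,y)-nw(gy),\tag{9}$$
where $\mathrm{Cov}_i$ is the covariance under the probability proportional to $w_tU_i(t)$.

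LEMMA 2. *The following hold conditionally on $D_n$ and $\alpha$.*

(i) *If $g$ is free of $w$ and $\|g\|\le1$, then $\mathrm E\exp\{\Lambda(g)-nw(g^2)\}\le1$.*

(ii) *If $y$ is affine in $w$, and $f$ and the functions $w_t\partial f/\partial w_t$ have polynomial growth, then $\mathrm E[(\Lambda(y)+\operatorname{div}y)f]=-\mathrm E\,\partial_yf$.*

PROOF. The measure $\prod dw_t/w_t$ is scale invariant, so $\mathrm E[q(we^g)/q(w)]=1$. By Jensen's inequality and $e^x\le1+x+x^2$ for $|x|\le1$, the ratio is at least $\exp\{\Lambda(g)-nw(g^2)\}$. This gives (i). Part (ii) is integration by parts in the variables $\log w_t$, in which $q$ decays exponentially. □

We now derive two exact identities. Put $\Delta=w-p$. On the incomplete patterns, define the signed measures
$$\mu(du)=\frac{P_n(du)}{w(u)}-\gamma(du)=\mu^0(du)+\mu^1(du),\qquad\mu^0=\frac{P_n-\bar P}{p(u)},\qquad\mu^1=-\frac{\Delta(u)\,P_n}{w(u)p(u)}.$$
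For $j=0,1$ let $h^j_\ell=\int_{\mathcal U_\ell}u\,\mu^j(du)$, and let $h=\sum_\ell(h_\ell^0+h_\ell^1)$. At any cell, at most three values of $\ell$ contribute to this sum. By (3), $\int u\,P_n(du)/w(u)=1-\pi+h$, the integral being over incomplete patterns. Substituting this in the definition of $\Lambda$ gives
$$\Delta(\pi g)=w(gh)+\xi(g),\qquad\xi(g):=\frac1n\sum_tn_tg(t)-p(\pi g)+\frac{\alpha(g)-\Lambda(g)}n.\tag{10}$$

Next put $g_u=u\,(g-Ag(u))$, so that $p(g_u)=0$. We have $w(ug)/w(u)=Ag(u)+w(g_u)/w(u)$. Also $\int w(g_u)\gamma(du)=w(g)-w(Ig)$ and $\bar P(Ag)=p(Ig)$. Hence
$$\Delta(Ig)=Z(g)+\frac{\alpha(g)-\Lambda(g)}n+R(g),\tag{11}$$
where $Z(g)=(P_n-\bar P)(Ag)$ and $R=\sum_\ell R_\ell$, with
$$R_\ell(g)=\int_{\mathcal U_\ell}\Delta(g_u)\,\mu(du)=\Delta(z_\ell(g))+\int_{\mathcal U_\ell}\Delta(g_u)\,\mu^1(du),$$
$$z_\ell(g)=gh^0_\ell-Q_\ell g,\qquad Q_\ell g=\int_{\mathcal U_\ell}u\,Ag(u)\,\mu^0(du).$$

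Put $\eta_\ell=\eta$ for lines and $\eta_0=\eta^2$. Bernstein's inequality and (4) give $\int_{\mathcal U_\ell}\psi\,d\mu^0\prec\eta_\ell$ for nonrandom bounded $\psi$. Take $\psi(u)=u(t)$ and $\psi(u)=m_\ell u(t)u(t')/p(u)$ for all cells $t,t'$. Then, simultaneously for all $g$,
$$\|h^0_\ell\|\prec\eta_\ell,\qquad\|Q_\ell g\|\prec\eta_\ell\,p(|g|1_\ell)/m_\ell.\tag{12}$$

LEMMA 3. (i) *If $g$ is determined by the data, then $\Lambda(g)\prec(nw(g^2))^{1/2}+\|g\|$.*

(ii) *Let $x\ge1$. Simultaneously over any family of at most $e^x$ admissible functions with $\|g\|\le1$,*
$$\xi(g)\prec\big(x\,(w+p)(g^2)/n\big)^{1/2}+x/n .$$

PROOF. Apply Lemma 2(i) to $\pm\tau g/\|g\|$ for all dyadic $\tau\in[1/n,1]$, and optimize over $\tau$. On $\{|w|\le2\}$ this gives $|\Lambda(g)|\lesssim(xnw(g^2))^{1/2}+x\|g\|$, except with probability $O(e^{-x}\log n)$. Taking $x=\log^2n$ proves (i).

Given the incomplete observations, the complete ones are i.i.d. and an admissible $g$ is fixed. By Bernstein's inequality, $n^{-1}\sum n_tg(t)$ is within a constant multiple of $(xp(g^2)/n)^{1/2}+x/n$ of its conditional mean, except with probability $2e^{-x}$. By (4) and the concentration of the number of complete observations, that mean is $p(\pi g)+O_\prec(n^{-1/2})\,p(|g|)$. Also $p(|g|)\le p(g^2)^{1/2}$. Now replace $x$ by $x+\log^2n$ and take a union bound. □

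The next lemma shows that the posterior is accurate on every line at once. Let $e_\ell$ be the total variation of $\mu^1$ on $\mathcal U_\ell$, so that $\|h_\ell^1\|\le e_\ell$.

LEMMA 4. *We have $\max_\ell e_\ell\prec\eta$, $\|h\|\prec\eta$ and $w(1_\ell)\prec m_\ell$.*

PROOF. *Step 1: an energy inequality.* Put
$$E_\ell=\int_{\mathcal U_\ell}\frac{\Delta(u)^2}{w(u)p(u)}\,P_n(du).$$
The Cauchy–Schwarz inequality and (8) give $m_\ell e_\ell^2\lesssim E_\ell$. For a set $B$ of indices, let $E_B=\sum_{\ell\in B}E_\ell$, $H=\sum_{\ell\in B}h^1_\ell$ and $H'=h-H$. Then $\Delta(H)=-E_B$. So (10) with $g=H/\pi$ reads
$$E_B=-w\big(H(H+H')/\pi\big)-\xi(H/\pi).$$
By Lemma 3(ii) and (8), $\xi(u/\pi)\prec(w(u)/n)^{1/2}$ for all incomplete observed $u$. Integrating against $|\mu^1|$ and using Cauchy–Schwarz gives $\xi(H/\pi)\prec(E_B|B|/n)^{1/2}$. Moreover, $-H(H+H')\le H'^2\,1\{0<|H|\le|H'|\}$. Hence, simultaneously for all $B$,
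$$\sum_{\ell\in B}m_\ell e_\ell^2\lesssim E_B\prec\frac{|B|}n+\sum_{t:\,0<|H(t)|\le|H'(t)|}w_tH'(t)^2.\tag{13}$$
If $B$ contains all indices, then $\|H'\|\prec\eta$ by (12). Therefore
$$e_0\prec\eta,\qquad\sum_{\text{lines}}e_\ell^2\prec k\eta^2.\tag{14}$$

*Step 2: no line has a large error.* By (10) with $g=1_t$ and Lemma 3(ii), $w_t\prec p_t+1/n$ at all cells where $|h(t)|\le1/(2M)$.

Let $B$ be the set of lines with $e_\ell>1/(12M)$. By (12) and (14), $\|H'\|\le1/(4M)$ with high probability. Every cell in the last sum of (13) then has $|h(t)|\le1/(2M)$, and it lies on a line $\ell\in B$. At the end cell of $\ell$ we have $w_t\prec1/k$ and $H'(t)\prec\eta$. At an interior cell, where $\ell$ crosses a line $\ell'$, we have $w_t\prec1/n$ and $H'(t)\prec\eta+e_{\ell'}$. Thus (13) and (14) give
$$|B|/k\prec|B|\,(1/n+\eta^2/k+k\eta^2/n)\lesssim|B|\,\eta^4 .$$
Since $k\eta^4\le n^{-3\kappa}$, the set $B$ is empty with high probability.

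Consequently $\|h\|\le1/(2M)$. By (10) and Lemma 3(ii), $w(g)\prec p(g)+x/n$ over any nonrandom family of at most $e^x$ indicator functions. In particular $w(1_\ell)\prec m_\ell$. For sets of lines $B,B'$, let $B\times B'$ be the set of cells where a line of $B$ crosses a line of $B'$. There are at most $(4k)^j$ pairs with $|B|+|B'|=j$. Hence, for all pairs simultaneously,
$$w(1_{B\times B'})\prec|B||B'|/k^2+(|B|+|B'|)/n.\tag{15}$$

*Step 3: the sharp bound.* Let $\beta(x)$ be the number of lines with $e_\ell>x$. Fix $\varepsilon>0$, and let $x'\ge n^\varepsilon\eta$ and $x=n^\varepsilon x'$. Consider the sets of lines $B=\{e_\ell>x\}$ and $B'=\{x'<e_\ell\le x\}$. On the lines of $B$, we have $H'\prec x$ on $B\times B'$ and $H'\prec x'$ elsewhere. Use (15) in (13) and divide by $x^2/k$ to get
$$|B|\prec|B|\,\big(n^{-2\varepsilon}+|B'|/k+\eta^2\big)+\eta^2|B'| .$$
By (14), $|B'|/k\prec n^{-2\varepsilon}$. So the first term on the right can be absorbed, and $\beta(x)\prec\eta^2\beta(x')$. Applying this twice gives $\beta(n^{3\varepsilon}\eta)\prec k\eta^4\le n^{-3\kappa}$. Thus $\beta(n^{3\varepsilon}\eta)=0$ with high probability. This proves $\max e_\ell\prec\eta$, and (12) then gives $\|h\|\prec\eta$. □

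We shall need one more elementary bound. Let $\ell$ be a line, and let $\psi$ be a function of the pattern that is determined by the observations in $\mathcal U_\ell$. Given these observations, the others are i.i.d., with a law within $O(1/k)$ of $P$ in total variation. So (4), (8) and Hoeffding's inequality give
$$(P_n-\bar P)\psi\prec n^{-1/2}\sup|\psi|.\tag{16}$$

LEMMA 5. *Let $g$ be admissible with $\|g\|\le1$.*

(i) *If $g$ is supported on a line, then $\Delta(g)\prec\eta/k$.*

(ii) *$\Delta(g)\prec\eta$, simultaneously over any family of $\exp\{O(k\log n)\}$ such functions $g$.*

(iii) *$R_\ell(g)\prec\eta^2m_\ell$.*

(iv) *If $g$ is nonrandom, or is determined by the observations in $\mathcal U_\ell$ for one line $\ell$, then $\Delta(g)\prec\eta^2$.*

PROOF. By (10), $\Delta(g)=w(gh/\pi)+\xi(g/\pi)$. So (i) and (ii) follow from Lemmas 3 and 4. For (iii), note that $z_\ell(g)$ is admissible, is supported where $1_\ell=1$, and satisfies $\|z_\ell(g)\|\prec\eta$. Hence $\Delta(z_\ell(g))\prec\eta^2m_\ell$. Also $\Delta(g_u)\prec\eta m_\ell$ for observed $u\in\mathcal U_\ell$, and $e_\ell\prec\eta$. For (iv), apply (11) to $I^{-1}g$, which is bounded by Lemma 8. Then use (16), Lemma 3(i), part (iii) and (6). □

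Part (iii) gives $R(g)\prec k/n$, which is not enough. The cancellation described in Section 3 is the content of the next lemma, which is proved in Appendix A.

LEMMA 6. *If $b$ is nonrandom and $\|b\|\le1$, then $R(b)\prec n^{-1/2-\kappa}$.*

PROOF OF THEOREM 1(i). By (11), Lemma 6 and Lemma 8,
$$\Delta(\bar u_s)=Z(a_s)-\Lambda(a_s)/n+O_\prec(n^{-1/2-\kappa})$$
at all grid points $s$. The three displayed functions of $s$ are bilinear on each interior cell, so the bound is uniform in $s$. The two leading terms are $O_\prec(n^{-1/2})$. Further, $S(s)-p(u_s)=\Delta(\bar u_s)/|w|$ and $|p(u_s)-S_0(s)|\lesssim1/k$. Together with (4), this gives
$$\sup_s\big|\sqrt n(S(s)-S_0(s))-\mathbb G_n\varphi_{n,s}+n^{-1/2}\Lambda(a_s)\big|\prec n^{-\kappa}.\tag{17}$$
The left side also tends to zero in mean. By Lemma 2(ii), $\mathrm E(\Lambda(a_s)\mid D_n)=0$. Taking conditional expectations in (17) proves (i). □

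PROOF OF THEOREM 1(ii). For distinct grid points $s,s'$, the bound $I\ge1/M$ gives
$$p\big((a_s-a_{s'})^2\big)\lesssim p\big((\bar u_s-\bar u_{s'})^2\big)\lesssim|s-s'|.\tag{18}$$
By (4), $P(\varphi_{n,s}-\varphi_{n,s'})^2\lesssim|s-s'|$ as well. The $\varphi_{n,s}$ are uniformly bounded, so Rosenthal's inequality gives $\mathrm E|\mathbb G_n(\varphi_{n,s}-\varphi_{n,s'})|^{12}\lesssim|s-s'|^3$. Both bounds extend to all $s,s'$ by bilinear interpolation. The first gives the equicontinuity of $\Gamma_n$, and the second gives tightness by Kolmogorov's criterion. The finite-dimensional distributions converge by Lindeberg's theorem, and (i) completes the proof. □

PROOF OF THEOREM 1(iii). By (17) and (i), it suffices to treat the process $n^{-1/2}\Lambda(a_s)$.

We first prove tightness. By (18), Lemma 5(iv) and $\eta^2\le k^{-1/2}n^{-\kappa}$, there is an event $\Omega_n$ of high probability on which $w((a_s-a_{s'})^2)\lesssim|s-s'|^{1/2}$ for all grid points. Apply Lemma 2(i) to $\pm n^{-1/2}|s-s'|^{-1/4}(a_s-a_{s'})$. This gives
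$$\mathrm E\big[1_{\Omega_n}|n^{-1/2}\Lambda(a_s-a_{s'})|^{12}\big]\lesssim|s-s'|^3 .$$
As before, the process is tight. By Markov's inequality, its conditional laws are tight in probability.

Now let $a$ be a fixed finite linear combination of the $a_s$, and put $\chi(\tau)=\mathrm E(e^{i\tau\Lambda(a)/\sqrt n}\mid D_n)$. Lemma 2(ii) and (9) give
$$\chi'(\tau)=-\tau\,\mathrm E\big(\sigma_w^2e^{i\tau\Lambda(a)/\sqrt n}\mid D_n\big),\qquad\sigma_w^2=\frac{\alpha(a^2)-\Lambda(a^2)}n+\frac1n\sum_i\Big(\frac{w(U_ia)}{w(U_i)}\Big)^2 .$$
For incomplete observed $u$, we have $w(ua)/w(u)-Aa(u)=\Delta(a_u)/w(u)\prec\eta$, by Lemma 5 and (8). For complete $u$ this difference is zero. Since $P(Aa)=O(1/k)$, it follows that $\sigma_w^2=\sigma_n^2+O_\prec(\eta)$, where $\sigma_n^2=\mathrm{Var}_P(Aa)$. Thus $\chi'(\tau)+\tau\sigma_n^2\chi(\tau)\to0$ in probability, uniformly on compact sets. Hence $\chi(\tau)-e^{-\tau^2\sigma_n^2/2}\to0$ in probability. This identifies the finite-dimensional limits as those of $W_\Gamma$. □

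## APPENDIX A

**Proving Lemma 6.** For a line $\ell$, let $I_\ell=\pi+K_\ell$ act on the functions supported on $\ell$, and write $g^\sharp=I_\ell^{-1}g$. For $g$ supported on $\ell$ and arbitrary $g'$,
$$p(g'I_\ell g)=\bar P\big(Ag\,Ag'\,1\{u\text{ lies on }\ell\}\big).\tag{19}$$
Lemma 8 shows that $\|g^\sharp\|\lesssim\|g\|$. It also gives the orthogonality relation on which the cancellation rests:
$$|p(u\,b_u^\sharp)|\lesssim k^{-2}\qquad(u\in\mathcal U_\ell).\tag{20}$$
Put $Z_\ell(g)=(P_n-\bar P)(Ag\,1\{u\text{ lies on }\ell\})$. Let $h^\perp$ be the sum of $h^1_{\ell'}$ over all columns $\ell'$.

LEMMA 7. *Let $\ell$ be a row. Let $g$ be supported on $\ell$ and determined by the observations in $\mathcal U_\ell$. Then*
$$\Delta(g)=Z_\ell(g^\sharp)-\Lambda(g^\sharp)/n+\Delta(g^\sharp h^\perp)+O_\prec(\|g\|\eta^2/k).$$

PROOF. We may assume $\|g\|=1$. Apply (11) to $g^\sharp$. If $u$ does not lie on $\ell$, then $|Ag^\sharp(u)|\lesssim1/k$. Hence $\|Ig^\sharp-g\|\lesssim1/k$, and Lemma 5(iv) gives $\Delta(Ig^\sharp-g)\prec\eta^2/k$. For the same reason, (16) gives $Z(g^\sharp)-Z_\ell(g^\sharp)\prec\eta^2/k$. Also $\alpha(g^\sharp)/n\lesssim1/n=\eta^2/k$.

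It remains to examine $R(g^\sharp)$. By Lemma 5(iii), $R_\ell(g^\sharp)\prec\eta^2/k$. The other rows contribute zero. If $\ell'$ is a column or $0$, then
$$R_{\ell'}(g^\sharp)=\Delta(g^\sharp h^0_{\ell'})-\Delta(Q_{\ell'}g^\sharp)-\int_{\mathcal U_{\ell'}}\Delta(u)\,Ag^\sharp(u)\,\mu^1(du)+\Delta(g^\sharp h^1_{\ell'}).$$
Sum over these $\ell'$, and consider the four terms in turn.

- The first sum is $O_\prec(\eta^2/k)$ by (12) and Lemma 5(i).
- By (12), $\|\sum Q_{\ell'}g^\sharp\|\prec\eta/k$. So the second sum is $O_\prec(\eta^2/k)$ by Lemma 5(ii).
- The third sum is $O_\prec(\sum\eta m_{\ell'}k^{-1}\eta)=O_\prec(\eta^2/k)$.
- In the fourth sum, $\Delta(g^\sharp h_0^1)=\int_{\mathcal U_0}\Delta(g^\sharp u)\,\mu^1(du)\prec\eta^2/k$. The columns give $\Delta(g^\sharp h^\perp)$. □

PROOF OF LEMMA 6. We show that $R(b)\prec\eta^3+\eta n^{-1/2}+k^{-1}$, which suffices by Condition A1.

By (12) and Lemma 5(ii), $\Delta(z_0(b))\prec\eta^3$. Every $u\in\mathcal U_0$ is a convex combination of patterns $u_s$ with $s$ on the grid. So Lemma 5(iv) gives $\Delta(b_u)\prec\eta^2$ for all such $u$. Hence $R_0(b)\prec\eta^3$. By symmetry, it remains to treat the rows.

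In the rest of the proof, $\ell$ runs over the rows. Integrals are over incomplete patterns on rows, and $Z_\ell$ under an integral refers to the row of $u$. Write $z_\ell=z_\ell(b)$ and $\nu(du)=P_n(du)/p(u)^2$. Then $\|z_\ell\|\prec\eta$ and $\nu(\mathcal U_\ell)\prec k$. For observed $u\in\mathcal U_\ell$,
$$\Delta(u),\ \Delta(b_u),\ Z_\ell(u^\sharp),\ Z_\ell(b_u^\sharp)\ \prec\ \eta/k.\tag{21}$$
The first two bounds are Lemma 5(i). The last two follow from Bernstein's inequality and (4), conditionally on the observation $u$.

Since $p(u)/w(u)=1+O_\prec(\eta)$,
$$\sum_\ell R_\ell(b)=\sum_\ell\Delta(z_\ell)-\int\Delta(b_u)\Delta(u)\,\nu(du)+O_\prec(\eta^3).$$
Apply Lemma 7 to $\Delta(z_\ell)$ and to $\Delta(b_u)$. In the resulting term $\int Z_\ell(b_u^\sharp)\Delta(u)\,\nu(du)$, apply it again to $\Delta(u)$. By (21), the errors total $O_\prec(\eta^3)$. Therefore
$$\sum_\ell R_\ell(b)=V-\frac{\Lambda(y_0)}n+\frac{\Lambda(y)}n+\Delta\big((y_0-y)h^\perp\big)+O_\prec(\eta^3),\tag{22}$$
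where
$$V=\sum_\ell Z_\ell(z_\ell^\sharp)-\int Z_\ell(b_u^\sharp)Z_\ell(u^\sharp)\,\nu(du),$$
$$y_0=\sum_\ell z_\ell^\sharp-\int u^\sharp Z_\ell(b_u^\sharp)\,\nu(du),\qquad y=\int b_u^\sharp\,\Delta(u)\,\nu(du).$$
We have $\|y_0\|,\|y\|\prec\eta$. Since $y_0$ is determined by the data, Lemma 3(i) gives $\Lambda(y_0)/n\prec\eta n^{-1/2}$. Three terms remain.

*The interaction between rows and columns.* On each row, $y_0-y$ is a linear combination of at most $2n+1$ bounded admissible functions. These are $z_\ell^\sharp/\|z_\ell^\sharp\|$, and $u^\sharp$ and $b_u^\sharp$ for observed $u$. The absolute values of the coefficients sum to $O_\prec(\eta)$. On each column, $h^\perp$ is a linear combination of observed patterns, and the same bound holds for the coefficients.

A product of convex hulls is the convex hull of the product. Hence
$$\Delta\big((y_0-y)h^\perp\big)\prec\eta^2\max|\Delta(gg')| ,$$
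where $g$ selects one of these functions and a sign on each row, and $g'$ does the same on each column. The products $gg'$ form an admissible family of size $\exp\{O(k\log n)\}$. By Lemma 5(ii), this term is $O_\prec(\eta^3)$.

*The posterior term.* The function $y$ is affine in $w$. By (20) and Lemma 5(i),
$$\operatorname{div}y=\int w(u\,b_u^\sharp)\,\nu(du)\prec k^2(k^{-2}+\eta/k)\lesssim n\eta^3 .$$
Put $\Xi=\Lambda(y)+\operatorname{div}y$. By (9),
$$\partial_y\Xi=\int\Lambda(b_u^\sharp)\,w(yu)\,\nu(du)+\sum_i\mathrm{Cov}_i(y,y)-nw(y^2)+\int w(yu\,b_u^\sharp)\,\nu(du).$$
Here $\Lambda(b_u^\sharp)\prec1/\eta$ by Lemma 3(i), $w(|y|u)\prec\eta/k$, and $\nu$ has total mass $O_\prec(k^2)$. Since $n\eta^2=k$, it follows that $\partial_y\Xi\prec k$.

Lemma 2(ii) with $f=\Xi^{2j-1}$ gives $\mathrm E\,\Xi^{2j}=-(2j-1)\mathrm E(\Xi^{2j-2}\partial_y\Xi)$. By Hölder's inequality,
$$\|\Xi\|_{L^{2j}}^2\le(2j-1)\|\partial_y\Xi\|_{L^j}$$
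for every $j$. Thus $\Xi\prec\sqrt k$, and $\Lambda(y)/n\prec\eta n^{-1/2}+\eta^3$.

*The data term.* Write $V=\sum_\ell Y_\ell$, where
$$Y_\ell=\int_{\mathcal U_\ell}Z_\ell(b_u^\sharp)\,\mu^0(du)-\int_{\mathcal U_\ell}Z_\ell(b_u^\sharp)Z_\ell(u^\sharp)\,\nu(du).$$
Delete the term $\delta_{U_i}/n$ from $P_n$. This affects only the row $\ell$ on which $U_i$ lies, if there is one. It changes $Z_\ell(g)$ by $Ag(U_i)/n$, and it changes $\mu^0$ and $\nu$ by point masses of size $O(k/n)$ and $O(k^2/n)$. By (21), the first integral changes by $Az_\ell^\sharp(U_i)/n+O_\prec(\eta/n)$, which is $O_\prec(\eta/n)$. The second also changes by $O_\prec(\eta/n)$.

So the martingale differences of $V$ have all their $L^j$ norms of order $n^\varepsilon\eta/n$. Burkholder's and Minkowski's inequalities then give $V-\mathrm EV\prec\eta n^{-1/2}$.

Finally we bound $\mathrm EV$. For fixed $u\in\mathcal U_\ell$, let $\psi$ and $\psi'$ be the restrictions of $Ab_u^\sharp$ and $Au^\sharp$ to the patterns lying on $\ell$. By (19) and (20),
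$$\bar P\psi=p(b_u)=0,\qquad\bar P(\psi\psi')=p(u\,b_u^\sharp)=O(k^{-2}),\qquad\psi(u)=\frac{p(u\,b_u^\sharp)}{p(u)}=O(k^{-1}).$$
By (4), replacing $\bar P$ by $P$ changes the means of $\psi$, $\psi'$ and $\psi\psi'$ by $O(k^{-2})$. Hence $Z_\ell(b_u^\sharp)$ has mean $O(k^{-2})$, both unconditionally and given $U_1=u$. Given $U_1=u$, the variable $Z_\ell(u^\sharp)$ has mean $O(1/n)$, and its covariance with $Z_\ell(b_u^\sharp)$ is $O(n^{-1}k^{-2})$.

On $\mathcal U_\ell$, the measures $\gamma$ and $P(du)/p(u)$ have mass $O(1)$, and $P(du)/p(u)^2$ has mass $O(k)$. Therefore $\mathrm EY_\ell=O(k^{-2}+(nk)^{-1})=O(k^{-2})$, and $\mathrm EV=O(1/k)$. Inserting these bounds in (22) completes the proof. □

## APPENDIX B

**Technical lemmas.**

LEMMA 8. *The operators $I$ and $I_\ell$ are invertible, with $\|I^{-1}g\|\lesssim\|g\|$ and $\|I_\ell^{-1}g\|\lesssim\|g\|$. Moreover, (20) holds for every line $\ell$ and every $b$ with $\|b\|\le1$.*

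PROOF. Put $\|g\|_\ell^2=p(g^21_\ell)/m_\ell$. By Jensen's inequality, $\|K_\ell g\|\lesssim\|g\|_\ell$.

Suppose $I_\ell a=g$. By (19), $I_\ell\ge1/M$ in $L^2(p)$, so $\|a\|_\ell\le M\|g\|_\ell$. Then $\pi a=g-K_\ell a$ gives $\|a\|\lesssim\|g\|$. This proves both injectivity and the bound.

Suppose $Ia=g$. Then $\|a\|_0\le M\|g\|_0$. On a line $\ell$,
$$I_\ell(a1_\ell)=1_\ell\Big(g-K_0a-\sum_{\ell'}K_{\ell'}a\Big),$$
where $\ell'$ runs over the lines that cross $\ell$. Since $p_t\lesssim k^{-2}$ at the crossings,
$$\Big\|\sum_{\ell'}K_{\ell'}a\Big\|_\ell^2\lesssim k^{-1}\sum_{\ell'}\|a\|_{\ell'}^2\le\|a\|_0^2 .$$
Hence $\|a\|_\ell\lesssim\|g\|$ for all $\ell$. Now (5) gives $\|a\|\lesssim\|g\|$.

For (20), let $\ell$ be row $r$, and let $u=1_r\otimes\rho_c$ with $(j-1)/k\le c<j/k$. Let $\mathcal V$ be the space of functions on $\ell$ that are constant beyond the $j$th cell. Take $g\in\mathcal V$, with constant value $g_\infty$. By (3), at a cell $t$ beyond the $j$th,
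$$I_\ell g(t)=g_\infty\Pr(V_r\le C_1)+\int_{\mathcal U_\ell}u'(t)\,\big(Ag(u')-g_\infty\big)\,\gamma(du').$$
Write $u'=1_r\otimes\rho_{c'}$. If $c'\ge j/k$, then $Ag(u')=g_\infty$. If $c'<j/k$, then $u'(t)=1$. So the right side does not depend on $t$. Thus $I_\ell$ maps $\mathcal V$ into itself, and hence onto itself.

Since $u\in\mathcal V$, the function $u^\sharp$ equals a constant $u_\infty$ beyond the $j$th cell. By the symmetry of $I_\ell$ and $p(b_u)=0$,
$$p(u\,b_u^\sharp)=p(u^\sharp b_u)=p\big((u^\sharp-u_\infty)\,b_u\big).$$
The function $b_u$ vanishes before the $j$th cell. So only that cell contributes, and its probability is $O(k^{-2})$. □

LEMMA 9. *For fixed $(F_0,G)\in\mathcal P_M$ and fixed $s$, we have $\mathrm E(\varphi_{n,s}(U)-\varphi_s(O))^2\to0$ as $k\to\infty$.*

PROOF. Write $\varphi=\varphi_s$, $\varphi_n=\varphi_{n,s}$ and $g=1\{X_1>s_1,X_2>s_2\}-S_0(s)$. By (1), $\varphi=\mathrm E(b(X^*)\mid O)$ for some $b\in L^2$, and $\mathrm E(\varphi\mid X^*)=g$. Regard $a_s$ and $\bar u_s$ as functions of the cell of $X$. Both $a_s$ and $\varphi_n$ are uniformly bounded, and $\bar u_s\to g$ in $L^2$.

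In the histogram model, the conditional mean of $\varphi_n$ given the cell is $Ia_s=\bar u_s$. The conditional mean of $a_s$ given the pattern is $\varphi_n$. By the coupling that gave (4),
$$\mathrm E(\varphi_nv)=\mathrm E(gv)+o(1),\qquad\mathrm E(a_s\psi)=\mathrm E(\varphi_n\psi)+o(1),$$
uniformly over functions $v$ of the cell and $\psi$ of the pattern that are bounded by a given constant. Continuous functions are dense in $L^2$, so these relations extend to $v=b$ and $\psi=\varphi$. Therefore
$$\mathrm E(\varphi_n\varphi)=\mathrm E(\varphi_nb)\to\mathrm E(gb)=\mathrm E\varphi^2 .$$
Also, up to $o(1)$ terms,
$$\mathrm E\varphi_n^2=\mathrm E(a_s\varphi_n)=\mathrm E(a_sg)=\mathrm E(a_s\varphi)=\mathrm E(\varphi_n\varphi).$$
Together these give $\mathrm E(\varphi_n-\varphi)^2\to0$. □

## REFERENCES

Castillo, I. and Rousseau, J. (2015). A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* **43** 2353–2383.

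Castillo, I. and van der Pas, S. (2021). Multiscale Bayesian survival analysis. *Ann. Statist.* **49** 3559–3582.

Chatterjee, S. (2007). Stein's method for concentration inequalities. *Probab. Theory Related Fields* **138** 305–321.

Dabrowska, D. M. (1988). Kaplan–Meier estimate on the plane. *Ann. Statist.* **16** 1475–1489.

Doss, H. (1994). Bayesian nonparametric estimation for incomplete data via successive substitution sampling. *Ann. Statist.* **22** 1763–1786.

Erdős, L., Knowles, A. and Yau, H.-T. (2013). Averaging fluctuations in resolvents of random band matrices. *Ann. Henri Poincaré* **14** 1837–1926.

Ghosh, J. K., Hjort, N. L., Messan, C. and Ramamoorthi, R. V. (2006). Bayesian bivariate survival estimation. *J. Statist. Plann. Inference* **136** 2297–2308. arXiv:2604.11819.

Gill, R. D., van der Laan, M. J. and Wellner, J. A. (1995). Inefficient estimators of the bivariate survival function for three models. *Ann. Inst. H. Poincaré Probab. Statist.* **31** 545–597.

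Ishwaran, H. and Zarepour, M. (2002). Exact and approximate sum representations for the Dirichlet process. *Canad. J. Statist.* **30** 269–283.

Kim, Y. (2006). The Bernstein–von Mises theorem for the proportional hazard model. *Ann. Statist.* **34** 1678–1700.

Kim, Y. (2009). A Bernstein–von Mises theorem for doubly censored data. *Statist. Sinica* **19** 581–595.

Kim, Y. and Lee, J. (2004). A Bernstein–von Mises theorem in the nonparametric right-censoring model. *Ann. Statist.* **32** 1492–1512.

Pruitt, R. C. (1991). On negative mass assigned by the bivariate Kaplan–Meier estimator. *Ann. Statist.* **19** 443–453.

Rosa, P. (2026). Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939.

van der Laan, M. J. (1996). Efficient estimation in the bivariate censoring model and repairing NPMLE. *Ann. Statist.* **24** 596–627.

van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge Univ. Press.
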